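\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PSL}{{\rm PSL}(n,\mathbb C)}
\newcommand{\PP}{\mathbb P}

\begin{document}

\baselineskip=15.5pt

\title[An elementary approach to a compactification of ${\rm PSL}(n,\mathbb C)/T$]
{An elementary approach to a smooth compactification of ${\rm PSL}(n,\mathbb C)/T$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas, Kannan and Nagaraj showed that, for $n\geq 4$, a suitable GIT quotient of the
wonderful compactification of ${\rm PSL}(n,\mathbb C)$ by a maximal torus is smooth and has
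${\rm PSL}(n,\mathbb C)$ as its connected automorphism group. We give a short proof, based
on the Bruhat decomposition and on the incidence of points and hyperplanes. It works for
every generic polarization and for all $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a maximal torus of a complex simple adjoint group $G$, and let $X=\overline G$ be
the wonderful compactification of De Concini and Procesi \cite{DP}. The torus acts on $X$ by
right multiplication. Every regular dominant character $\chi$ of $T$ gives a linearized ample
line bundle $\mathcal L_\chi$ on $X$, and hence a projective $G$--variety
$$Y\,=\,X^{ss}_T(\mathcal L_\chi)/\!\!/T\,.$$
Quotients of $X$ by other subgroups of $G$ were studied by Kannan \cite{Ka2} and Cavazzani
\cite{Ca}. The variety $Y$ was introduced by Biswas, Kannan and Nagaraj \cite{BKN}, and our
purpose is to give a simpler proof of their results.

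Suppose that $\chi$ is generic, in the sense that it avoids the finitely many hyperplanes
specified in \eqref{generic}. We first show that all semistable points of $X$ are stable
(Proposition \ref{prop}). For $G=\PSL$ with $n\geq3$, we then show that
\begin{itemize}
\item $Y$ is a smooth compactification of $G/T$, whose boundary consists of $n-1$ smooth
$G$--stable divisors crossing normally (Corollary \ref{cor}), and
\item $\Aut^0(Y)=G$ and $\Pic(Y)\simeq\mathbb Z^{2(n-1)}$ (Theorem \ref{thm}).
\end{itemize}
In \cite{BKN} these statements are proved for $n\geq 4$ and for those generic $\chi$ that
satisfy certain further inequalities.

The proof in \cite{BKN}, which is the only earlier one known to us, starts from Kannan's
results on torus quotients of flag varieties (\cite{Ka1}, \cite{Ka3}; see also \cite{St}). These
are carried from the closed orbit to all of $X$ by means of Borel's fixed point theorem, the
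decomposition of $H^0(X,\mathcal L_\chi)$, and the openness of the free locus. The vector
fields on $Y$ are then obtained from Brion's computation of $\Aut^0(X)$ in \cite{Br}. That
step uses the vanishing of the higher cohomology of $\mathcal O_X$ and of a local cohomology
group, and for the latter $\chi$ is chosen so that the unstable locus has codimension at
least three.

None of these results is used below. We keep the idea of passing to the flag variety, but do
so in one step: a point of $X$ is a matrix, and after a general left translation a single row
of it is a point of the flag variety with the same stabilizer in $T$. To find the
automorphisms, we view $\PSL/T$ as the space of ordered simplices in $\PP^{n-1}$. Each vertex
and each facet is given by a complete linear system on $Y$, so an element of $\Aut^0(Y)$ moves
each of them by a projective transformation. Since vertices lie on facets, these $2n$
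transformations must coincide.

Three of the devices we use are known from the study of $X$ itself. The map taking a matrix to
its highest weight row occurs in the usual proof that $X$ is smooth \cite[\S 2.2]{EJ}. The
group $\Pic(X)$ is commonly computed from an open cell \cite[\S 6.1]{BK}. Massarenti
\cite[\S 7]{Ma} finds the automorphisms of spaces of complete collineations by descending them
to a projective space along a linear system.

\section{Notation and preliminaries}

For the facts on algebraic groups used here, see \cite{Hu}. Let $G$ be simple and adjoint, of
rank $r$. Fix opposite Borel subgroups $B$ and $B^-$ containing $T$, with unipotent radicals
$U$ and $U^-$. For $w$ in the Weyl group $W$, let $\dot w\in N_G(T)$ be a representative. Let
$\lambda_1,\dots,\lambda_r$ be the one-parameter subgroups of $T$ dual to the simple roots.

Fix a regular dominant character $\chi$ of $T$, and let $V=\bigoplus_\mu V_\mu$ be the
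irreducible $G$--module of highest weight $\chi$. Choose $0\neq v\in V_\chi$, and let
$\varphi\in V^*$ be the linear form with $\varphi(v)=1$ that vanishes on the other weight
spaces. Composition of linear maps is written as a product. By irreducibility, $Gv$ spans $V$
and $\varphi G$ spans $V^*$. The stabilizer of $[\varphi]\in\PP(V^*)$ is $B^-$, so its orbit
$F$ is closed. The Bruhat decomposition implies that $G=\bigcup_w B^-U\dot w^{-1}$, and so
\begin{equation}\label{bruhat}
F\,=\,\{[\varphi g]\mid g\in G\}\,=\,\{[\varphi u\dot w^{-1}]\mid u\in U,\ w\in W\}\,.
\end{equation}

The wonderful compactification $X$ is the closure of $G$ in $\PP(\End V)$, and
$\mathcal L_\chi$ is the restriction of $\mathcal O(1)$. We need two classical facts about it.
\begin{enumerate}
\item[(W1)] $X$ is smooth, and $X\setminus G$ is the union of $r$ smooth $G\times G$--stable
prime divisors $D_1,\dots,D_r$ with normal crossings \cite[\S 3.1]{DP}.
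\item[(W2)] If $G=\PSL={\rm PGL}(n,\mathbb C)$, then $g\mapsto[g]$ and
$g\mapsto[{}^tg^{-1}]$ extend to birational morphisms $X\to\PP(M_n)$, where $M_n$ is the space
of $n\times n$ matrices.
\end{enumerate}
The second fact belongs to the description of $X$ by complete collineations \cite{Va}. It can
also be seen in the standard chart $U^-\times\mathbb C^{n-1}\times U$, whose
$G\times G$--translates cover $X$ \cite[\S\S 2.2, 2.3]{EJ}. There
$g=u'\,{\rm diag}(1,z_1,z_1z_2,\dots,z_1\cdots z_{n-1})\,u$, and both $g$ and
$z_1\cdots z_{n-1}\,g^{-1}$ are nowhere zero polynomial matrices.

The torus acts on $\End V$ by right multiplication, and this linearizes $\mathcal L_\chi$.
Write $X^{ss}$ for the semistable locus and $\pi:X^{ss}\to Y$ for the quotient. The stable
locus $X^s$ consists of the semistable points that have finite stabilizer and whose orbit is
closed in $X^{ss}$. The variety $Y$ is projective, and $\pi$ is a geometric quotient when
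$X^{ss}=X^s$ \cite[Chapter 1, \S 4]{MFK}.

Let $A$ be a nonzero element of $\End V$ or of $V^*$. Write $A=\sum A_\mu$, where $A_\mu$
vanishes on all weight spaces other than $V_\mu$, and put
$$\supp A\,=\,\{\mu\mid A_\mu\neq0\}\,.$$
Since $At=\sum\mu(t)A_\mu$ for $t\in T$, we have the following.
\begin{enumerate}
\item[(S1)] An element $t\in T$ fixes $[A]$ if and only if all $\mu\in\supp A$ take the same
value at $t$.
\item[(S2)] A point $[A]\in X$ is semistable if and only if $0$ lies in the convex hull of
$\supp A$.
\end{enumerate}
For (S2), note that the invariant polynomials on $\End V$ are spanned by the monomials of total
weight zero in the matrix entries, taken in a basis of weight vectors. Finally,
$\supp(gA\dot w)=w^{-1}(\supp A)$, so $X^{ss}$ is preserved by $G$ on the left and by $N_G(T)$
on the right.

\section{Generic polarizations on $\overline G$}

Call the regular dominant character $\chi$ \emph{generic} if
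\begin{equation}\label{generic}
\langle\chi,\,w(\lambda_i)\rangle\,\neq\,0\qquad\text{for all } w\in W \text{ and }
1\leq i\leq r\,.
\end{equation}
Generic characters exist, because finitely many hyperplanes cannot contain all the lattice
points of an open cone. The characters used in \cite{BKN} satisfy \eqref{generic} by definition.

\begin{lemma}\label{row}
For every $[A]\in X$ there are an element $w\in W$ and a set of roots $\Phi$ such that
$\chi\in\supp(A\dot w)$ and the stabilizer of $[A\dot w]$ in $T$ is
$\bigcap_{\alpha\in\Phi}\ker\alpha$.
\end{lemma}

\begin{proof}
As $\varphi G$ spans $V^*$, for each $\mu\in\supp A$ the condition $\varphi gA_\mu\neq0$
defines a nonempty open subset of $G$. Choose $g$ in all these subsets, so that
$\supp(\varphi gA)=\supp A$. The rational map $[A']\mapsto[\varphi gA']$ on $X$ is defined at
$[A]$, and it sends the dense subset $G$ into the closed set $F$. Hence $[\varphi gA]\in F$.
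By \eqref{bruhat} we get $[\varphi gA\dot w]=[\varphi u]$ for some $u\in U$ and $w\in W$, and
therefore
$$\supp(A\dot w)\,=\,\supp(\varphi u)\,.$$
This set contains $\chi$, since $\varphi(uv)=1$. By (S1), the points $[A\dot w]$ and
$[\varphi u]$ have the same stabilizer in $T$. Now $[\varphi ut]=[\varphi\,t^{-1}ut]$ and
$U\cap B^-=1$, so $t$ fixes $[\varphi u]$ exactly when $t^{-1}ut=u$. Write $u$ uniquely as an
ordered product $\prod_{\alpha>0}u_\alpha(c_\alpha)$ of elements of the root subgroups. Then
$t^{-1}ut=\prod u_\alpha(\alpha(t)^{-1}c_\alpha)$, and we can take
$\Phi=\{\alpha\mid c_\alpha\neq0\}$.
\end{proof}

\begin{proposition}\label{prop}
If $\chi$ is generic, then
\begin{enumerate}
\item $X^{ss}=X^s$, and
\item $X^{ss}$ contains $G$, and $X\setminus X^{ss}$ has codimension at least two in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a semistable point $[A]$ is fixed by a nontrivial one-parameter subgroup
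$\lambda$ of $T$. By Lemma \ref{row} we may assume that $\chi\in\supp A$ and that the
stabilizer of $[A]$ is $\bigcap_{\alpha\in\Phi}\ker\alpha$. Write
$\lambda=\sum m_iw(\lambda_i)$ with $w\in W$ and all $m_i\geq0$, and pick $k$ with $m_k>0$. For
$\alpha\in\Phi$, the numbers $\langle\alpha,w(\lambda_i)\rangle$ are the coefficients of the
root $w^{-1}(\alpha)$ in the simple roots, so no two of them have opposite signs. Thus
$\langle\alpha,\lambda\rangle=0$ forces $\langle\alpha,w(\lambda_k)\rangle=0$, and so
$w(\lambda_k)$ also fixes $[A]$. By (S1), the linear function $\langle-,w(\lambda_k)\rangle$ is
constant on $\supp A$. By (S2), the constant is zero. As $\chi\in\supp A$, this contradicts
\eqref{generic}.

So all points of $X^{ss}$ have finite stabilizers. All orbits in $X^{ss}$ then have the same
dimension, and hence are closed in $X^{ss}$. This gives (1).

For (2), let $X'\subset X$ be the open set of points whose support contains $W\chi$. It
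contains $G$, and it lies in $X^{ss}$ because $\sum_w w(\chi)=0$. For any $[A]\in X$, a general
$g\in G$ satisfies $Ag\dot wv\neq0$ for all $w$, since $Gv$ spans $V$. This says that
$[Ag]\in X'$. So $X'$ meets every $D_i$, and $X\setminus X'$ has codimension at least two.
\end{proof}

\begin{corollary}\label{cor}
Let $G=\PSL$, and let $\chi$ be generic. Then
\begin{enumerate}
\item $T$ acts freely on $X^{ss}$, and $\pi$ is a Zariski locally trivial principal
$T$--bundle, and
\item $Y$ is a smooth projective $G$--variety containing $G/T$ as an open orbit, whose
complement is the union of $n-1$ smooth $G$--stable prime divisors $E_1,\dots,E_{n-1}$ with
normal crossings.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $T$ to be the diagonal torus, so that the roots are the characters $t_i/t_j$. By Lemma
\ref{row}, the stabilizer of $[A]\in X^{ss}$ is defined by equations of the form $t_i=t_j$, so
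it is connected. It is finite by Proposition \ref{prop}, and hence trivial.

By (S1), the differences $\mu-\nu$ with $\mu,\nu\in\supp A$ therefore generate the character
group of $T$. For each $\mu\in\supp A$, choose a matrix entry $f_\mu$ of weight $\mu$ with
$f_\mu(A)\neq0$. The open set $\Omega\subset X$ where no $f_\mu$ vanishes lies in $X^{ss}$ by
(S2). Monomials in the $f_\mu/f_\nu$ whose weights form a basis of the character group define
a $T$--equivariant morphism $\tau:\Omega\to T$. Hence $\Omega\simeq\tau^{-1}(1)\times T$, which
gives (1).

Put $E_i=\pi(D_i\cap X^{ss})$. Since $\pi$ is locally a product with $T$, part (2) follows from
(W1) and Proposition \ref{prop}(2).
\end{proof}

\section{Automorphism group of the quotient}

From now on $G=\PSL$, the torus $T$ is diagonal, and $\chi$ is generic. For $g\in G$, let
$p_j(gT)\in\PP^{n-1}$ be the point given by the $j$-th column of $g$, and let
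$q_j(gT)\in(\PP^{n-1})^\vee$ be the hyperplane spanned by the other columns. The coordinates of
this hyperplane form the $j$-th column of ${}^tg^{-1}$. We regard $p_j$ and $q_j$ as
$G$--equivariant rational maps on $Y$.

\begin{lemma}\label{complete}
Each of the maps $p_j$ and $q_j$ is given by a complete linear system on $Y$, of dimension
$n-1$.
\end{lemma}

\begin{proof}
Let $x_{ij}$ be the entries of $g$, and let $H\subset Y$ be the closure of the prime divisor
$\{x_{1j}=0\}$ of $G/T$. For $p_j$, it suffices to show that the $T$--invariant functions
$f_i=x_{ij}/x_{1j}$, $1\leq i\leq n$, form a basis of
$$L(H)\,=\,\{f\in\mathbb C(Y)^*\mid {\rm div}(f)+H\geq0\}\cup\{0\}\,.$$
They are linearly independent. On $G/T$, the function $f_i$ has at most a simple pole along $H$
and no other pole. The element of $G$ that exchanges rows $1$ and $i$ preserves each $E_k$ and
takes $f_i$ to $1/f_i$, so $f_i$ has order zero along $E_k$. Thus $f_i\in L(H)$.

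Conversely, let $f\in L(H)$, and view it as a $T$--invariant rational function on $X$. Every
prime divisor of $X$ meets $X^{ss}$, by Proposition \ref{prop}(2). So $f$ has at most a simple
pole along the closure of $\{x_{1j}=0\}\subset G$, and no other pole on $X$. The same then
holds on $\PP(M_n)$, because the birational morphism $X\to\PP(M_n)$ extending $g\mapsto[g]$ is
an isomorphism outside a subset of $\PP(M_n)$ of codimension at least two. Hence
$f=\ell/x_{1j}$ for a linear form $\ell$ on $M_n$. By $T$--invariance, $\ell$ involves only the
$j$-th column, so $f$ is a linear combination of the $f_i$.

For $q_j$, let $x_{ij}$ denote the entries of ${}^tg^{-1}$ instead, and use the second morphism
in (W2). Permutation matrices still permute the rows, and $T$ scales the $j$-th column by
$t_j^{-1}$, so the argument is unchanged.
\end{proof}

Recall that the identity component $\Aut^0(Y)$ of the automorphism group of the projective
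variety $Y$ is an algebraic group \cite[Theorem 3.7]{MO}.

\begin{theorem}\label{thm}
Let $n\geq3$, and let $\chi$ be generic. Then
\begin{enumerate}
\item the action of $G$ on $Y$ gives an isomorphism $G\to\Aut^0(Y)$, and
\item $\Pic(Y)\simeq\mathbb Z^{2(n-1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). The open subset $U^-UT/T\simeq U^-\times U$ of $Y$ is an affine space. Its
complement consists of $2(n-1)$ prime divisors, namely the $E_k$ and the closures of the zero
sets in $G/T$ of the leading principal minors of sizes $1,\dots,n-1$. An affine space has
trivial Picard group, so these divisors generate $\Pic(Y)$. It has no nonconstant units, so
there is no relation among them.

To prove (1), take $a\in\Aut^0(Y)$. By (2) the Picard group is discrete, so the connected group
$\Aut^0(Y)$ acts trivially on it. Thus $a$ preserves every complete linear system. The
automorphism groups of $\PP^{n-1}$ and of its dual are both $G$, so Lemma \ref{complete} gives
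elements $a_j,b_i\in G$ with
$$p_j\circ a\,=\,a_j\circ p_j\,,\qquad q_i\circ a\,=\,b_i\circ q_i\qquad(1\leq i,j\leq n)$$
as rational maps. For $i\neq j$, the map $(p_j,q_i)$ sends $G/T$ onto the incidence variety
$$I\,=\,\{(p,\Pi)\in\PP^{n-1}\times(\PP^{n-1})^\vee\mid p\in\Pi\}\,.$$
Hence $a_j\times b_i$ maps a dense subset of $I$, and therefore all of $I$, into $I$. This
means that $a_j(\Pi)=b_i(\Pi)$ for every hyperplane $\Pi$, and so
$$a_j\,=\,b_i\qquad\text{whenever } i\neq j\,.$$
As $n\geq3$, for any $j$ and $k$ there is an index $i$ different from both, and then
$a_j=b_i=a_k$. Call this common element $g$. We have $p_j\circ a=p_j\circ g$ for all $j$, and
$(p_1,\dots,p_n)$ is injective on $G/T$. So $a$ and $g$ agree on a dense open subset of $Y$,
and hence everywhere.

Thus $G\to\Aut^0(Y)$ is surjective. It is injective, because $p_1$ is equivariant and dominant
and $G$ acts faithfully on $\PP^{n-1}$. A bijective homomorphism of complex algebraic groups is
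an isomorphism.
\end{proof}

\begin{remark}
The hypothesis $n\geq3$ cannot be dropped. For $n=2$ we have $X=\PP(M_2)$, and a matrix is
semistable exactly when both of its columns are nonzero. So $Y=\PP^1\times\PP^1$ and
$\Aut^0(Y)=G\times G$.
\end{remark}

\begin{remark}
The codimension three estimate of \cite[Proposition 3.3]{BKN} was not needed above, but it too
can be read off from supports. Let $G$ be any simple adjoint group, and write $\mu\geq0$ when
$\mu$ is a nonnegative combination of simple roots. Assume, as in \cite{BKN}, that
$s_j(\chi)\geq0$ for every simple reflection $s_j$.

By (S2), some one-parameter subgroup is negative on the support of any given unstable point.
Moving it into the dominant chamber, we see that the unstable locus is covered by the
translates $N\dot w$ of
$$N\,=\,\{[A]\in X\mid A_\mu=0\text{ for all }\mu\geq0\}\,.$$
Let $P_j\supset B$ be the minimal parabolic subgroup attached to $s_j$. The weights of the span
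of $P_jv$ lie between $s_j(\chi)$ and $\chi$, so $NP_j$ is contained in
$N'=\{[A]\in X\mid Av=0\}$. The set $N'$ misses the set $X'$ in the proof of Proposition
\ref{prop}, so it has codimension at least two. Suppose that a component $C$ of $N$ had
codimension two. For every $j$, the irreducible set $\overline{CP_j}$ lies between $C$ and
$N'$, so it would equal $C$. The $P_j$ generate $G$, so we would have $Agv=0$ for all
$[A]\in C$ and $g\in G$, which is impossible. Hence the unstable locus has codimension at least
three.
\end{remark}

\end{document}
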